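\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Dir}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\matr}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title{The spectral flow for Dirac operators on planar domains with arbitrary local boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
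\maketitle
\tableofcontents

\section{Introduction}

We study paths of self-adjoint Dirac operators on a planar domain whose two ends differ by a gauge transformation. Along such a path the spectrum returns to itself, shifted by an integer number of positions. This integer, the spectral flow, is known for smooth elliptic boundary problems. Our aim is to compute it without ellipticity and without any regularity of the boundary condition or of the boundary.

We first recall the smooth case. Let $X\subset\CC$ be bounded by $m$ smooth curves. The Dirac operator
\[
\Dir=-i(\sigma_1\p_1+\sigma_2\p_2)=-2i\matr{0&\p_z\\ \p_{\bar z}&0}
\]
acts on spinors $u=(u^+,u^-)$ with $u^\pm\colon X\to\CC^N$. Impose the condition
\begin{equation}\label{eq:bc}
in\,u^+=Bu^-\quad\text{on }\p X,
\end{equation}
where $n$ is the outward unit normal, regarded as a complex number, and $B$ is a smooth invertible Hermitian matrix. Let $\mu\colon\overline X\to U(1)$ be smooth, and let $Q_t$ be a path of Hermitian potentials with $\Dir+Q_1=\mu(\Dir+Q_0)\mu\inv$. Then
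\begin{equation}\label{eq:main}
\spf=\sum_{j=1}^m b_j\mu_j .
\end{equation}
Here $\mu_j$ is the degree of $\mu$ on the $j$-th curve, oriented so that $X$ lies on its left, and $b_j$ counts the negative eigenvalues of $B$ there.

Prokhorova \cite{P1} proved \eqref{eq:main}, for all Dirac type operators, up to an integer factor $c_m$, and found $c_2=1$. Katsnelson and Nazaikinskii \cite{KN} showed that $c_m=1$ always. Gorokhovsky and Lesch \cite{GL} treated even-dimensional manifolds, Prokhorova \cite{P2,P3} arbitrary families of first order problems on surfaces, and Ivanov \cite{Iv} such families in any dimension. All these theorems require a smooth boundary and a smooth boundary condition satisfying the Shapiro--Lopatinskii condition. Work on less regular problems, such as \cite{BFSV,LO,PV,CL}, is mainly concerned with self-adjointness.

Our first result, Theorem \ref{thm:smooth}, says that on a smooth domain \eqref{eq:main} holds, with integers $0\leqslant b_j\leqslant N$, for \emph{every} gauge invariant self-adjoint boundary condition with discrete spectrum. These hypotheses are the ones needed to pose the problem for all $\mu$ and $Q_t$. The condition need not be elliptic, and need not be given by a function $B$ at all.

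The main result, Theorem \ref{thm:main}, also removes the smoothness of the domain. It applies to any finitely connected domain without point holes, and to Dirac type operators whose coefficients may be singular at the boundary. It rests on Theorem \ref{thm:frame}, which gives a normal form for all local Fredholm boundary conditions and defines $b_j$ intrinsically. Theorem \ref{thm:B} shows that for a measurable $B$ this number is again the number of negative eigenvalues. It also constructs many examples, including fractal boundaries and functions $B$ with zeros and poles. Theorem \ref{thm:gen} allows the boundary condition to depend on $t$ and the gauge transformation to be a matrix.

One would like to drop finite connectivity as well. Theorem \ref{thm:inf} shows that this is impossible: with infinitely many holes the spectral flow can be arbitrarily large in a situation where \eqref{eq:main} would allow only $0$ and $\pm1$.

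The smooth formula of \cite{P2} is an input to our proof. The main new point is that a local Fredholm problem has the same zero modes near the boundary as a smooth elliptic problem in another bundle. Several of the tools have a history. Vanishing of the normal current is the starting point of \cite{BM,AB}, and conformal maps are applied to \eqref{eq:bc} in \cite{BFSV}. Our normal form is a relative of the factorization of Hermitian matrix functions \cite{NS} and of the bundles on the Schottky double used in \cite{AV}. The unitary operator of Section \ref{sec:S} is a value of the Liv\v sic characteristic function. The counterexample combines hyperbolic Landau levels \cite{CH} with the method of Cioranescu and Murat \cite{CM}; see \cite{KL} for a related homogenization of Dirac operators.

Some cases are not covered. Zigzag conditions along a whole arc produce essential spectrum, and we do not treat the Fredholm operators obtained from them by adding a mass. Also, our symbols are of Dirac type and independent of $t$, whereas \cite{P2} allows any elliptic symbols in the smooth setting.

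\part{The spectral flow without ellipticity}

\section{The spectral flow}\label{sec:sf}

A path $(A_t)$ of self-adjoint Fredholm operators is \emph{graph continuous} if $(A_t+i)\inv$ is norm continuous. Equivalently, the orthogonal projections onto the graphs are norm continuous.

Let $(S_t)$ be a norm continuous path of unitary operators with $1+S_t$ Fredholm. We write $\wind(S_t)$ for the net number of eigenvalues passing through $-1$ counterclockwise. It is additive under concatenation. It is invariant under homotopies with fixed ends, and under homotopies through paths with unitarily conjugate ends. The spectral flow is
\[
\spf(A_t)=\wind\bigl(1-2i(A_t+i)\inv\bigr).
\]
See \cite{BLP} for these facts. We use the following case of \cite[Theorem A]{P2}.

\medskip\noindent\textbf{(P)} \emph{Let $E^+\oplus E^-$ be a Hermitian bundle over a compact bordered Riemann surface $\Sigma$. Let $D_t$ be formally self-adjoint first order operators interchanging $E^+$ and $E^-$, whose symbol $\sigma_t$ on $E^+$ is an isomorphism times the symbol of $\bar\p$. Impose on $H^1$ sections the conditions $i\sigma_t(n)u^+=B_tu^-$, with $B_t$ Hermitian and invertible. Suppose that the data are smooth on $\Sigma$, continuous in $t$ in the $C^1$ topology, and conjugate at $t=0,1$ by a smooth unitary automorphism $g$. Then the resulting operators are self-adjoint, have compact resolvent, and form a graph continuous path with spectral flow $c_1(\mathcal F)[\p\Sigma\times S^1]$. Here $\mathcal F$ is formed by the negative spectral subbundles of $B_t$, glued by $g$.}

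\section{Smooth domains: the simplest case}

A \emph{realization} of a formally self-adjoint differential operator on an open set $X$ is a self-adjoint extension of its restriction to $C_c^\infty(X)$. Let $X$ be bounded by $m$ smooth curves. We call a realization $A$ \emph{gauge invariant} if $\mu\dom A=\dom A$ for every smooth $\mu\colon\overline X\to U(1)$.

By a \emph{path of potentials} we mean a path $Q_t$, $0\leqslant t\leqslant1$, of bounded measurable Hermitian $2N\times2N$ matrix functions, continuous in the supremum norm.

\begin{thm}\label{thm:smooth}
Let $A$ be a gauge invariant realization of $\Dir$ with compact resolvent. There are integers $0\leqslant b_j\leqslant N$, each determined by $\dom A$ near the $j$-th boundary curve, such that
\[
\spf(A+Q_t)=\sum_{j=1}^m b_j\mu_j
\]
for every smooth $\mu\colon\overline X\to U(1)$ and every path of potentials with $Q_1-Q_0=\mu\Dir\mu\inv-\Dir$.
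\end{thm}

\begin{rem}
Without gauge invariance, some $\mu$ fails to conjugate the ends of its path. Without a compact resolvent, $A-\lambda$ is not Fredholm for some real $\lambda$, so some paths have no spectral flow.
\end{rem}

\section{Dirac type operators on finitely connected domains}

Now let $X$ be an open connected planar set whose complement in the sphere has $m$ components, $1\leqslant m<\infty$. Let $\vol$ be a smooth positive area form on $X$. Consider in $L^2(X,\vol;\CC^{2N})$ the operator
\[
D=\matr{0&D^-\\ D^+&0},\qquad D^+=-iZ+q .
\]
Here $Z$ is a smooth complex vector field such that $(\operatorname{Re}Z,\operatorname{Im}Z)$ is a positive frame, $q$ is a smooth $N\times N$ matrix, and $D^-$ is the formal adjoint of $D^+$. No bounds are imposed on $Z$, $q$ or $\vol$. Every Dirac type operator of \cite{P1} is such a $D$ plus a bounded potential.

The equation $Zf=0$ defines a complex structure on $X$. By Koebe's theorem, $X$ is biholomorphic to a domain bounded by circles and points. \emph{We assume that no points occur}, and denote the circles by $C_1,\dots,C_m$. For $D=\Dir$ this just means that no component of the complement of $X$ is a point.

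Near $C_j$ we use a holomorphic coordinate $\zeta=re^{i\theta}$ which identifies a \emph{collar} with $\{r_0<r<1\}$ and $C_j$ with $\{r=1\}$. By $\chi_j$ we denote a smooth real cutoff supported in a collar and equal to $1$ near $C_j$.

Inner products are linear in the first argument. For spinors $u,v$ define a $(1,0)$-form $\omega(u,v)$ and, in each collar, a function $F(u,v)$ by
\[
\omega(u,v)=i\bra{u^+,v^-}\,\iota_Z\vol=F(u,v)\,\frac{d\zeta}{i\zeta}.
\]
For $\Dir$ we have $\omega(u,v)=\bra{u^+,v^-}\,dz$. Under condition \eqref{eq:bc} this restricts to the Hermitian form $\bra{Bu^-,v^-}\,ds$ on the boundary. In general, $F(u,v)-\overline{F(v,u)}$ is, up to a constant factor, the current across a circle $r=\mathrm{const}$.

\begin{defi}
A realization $A$ of $D$ is \emph{local} if the normal current vanishes at the boundary, in the sense that for all $u,v\in\dom A$, all $k\in\Z$ and each collar
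\begin{equation}\label{eq:local}
\lim_{r\to1}\int_0^{2\pi}e^{ik\theta}\Bigl(F(u,v)-\overline{F(v,u)}\Bigr)\,d\theta=0 .
\end{equation}
An \emph{edge solution} at $C_j$ is a solution of $Du=0$ in some collar such that $\chi_ju\in\dom A$. Two edge solutions are identified if they agree near $C_j$. A \emph{boundary frame} at $C_j$ is a $2N\times N$ matrix $e=\binom{e^+}{e^-}$ whose columns are edge solutions and which satisfies, throughout a collar,
\begin{equation}\label{eq:frame}
F(ec,ec')=\bra{Jc,c'}\quad(c,c'\in\CC^N),\qquad J=(-I_b)\oplus I_{N-b},
\end{equation}
for some $0\leqslant b\leqslant N$.
\end{defi}

If the domain and the coefficients are smooth up to the boundary, a Fredholm realization is local if and only if it is gauge invariant (Section \ref{sec:mu}). On a rough domain we only claim that locality implies gauge invariance.

For a vector or matrix function $h$ holomorphic near the unit circle, put
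\[
e\cdot h=\bigl(e^+h(\zeta),\ e^-h(1/\bar\zeta)\bigr).
\]

\begin{thm}\label{thm:frame}
Every local Fredholm realization has a boundary frame $e$ at each $C_j$. Its edge solutions at $C_j$ are exactly the spinors $e\cdot h$, where $h$ is a $\CC^N$-valued function holomorphic near the unit circle.
\end{thm}

It follows that for every $x\in C_j$ the limit $\lim_{\zeta\to x}F(u,v)$ exists and is a Hermitian form of rank $N$ on the edge solutions. It has $b$ negative squares. Hence $b$ does not depend on the frame, and we denote it by $b_j(A)$. For a smooth elliptic condition this form is a positive multiple of $\bra{B(x)u^-,v^-}$, so $b_j(A)$ has its usual meaning.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $A$ be a local realization of $D$ with compact resolvent. Let $\mu\colon X\to U(1)$ be smooth with $Z\mu$ bounded, and let $\mu_j$ be its degree on the circles $r=\mathrm{const}$ near $C_j$. Then $\mu\dom A=\dom A$, and for every path of potentials with $Q_1-Q_0=\mu D\mu\inv-D$,
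\[
\spf(A+Q_t)=\sum_{j=1}^m b_j(A)\,\mu_j .
\]
\end{thm}

\section{Measurable boundary conditions}

In this section $D=\Dir$ and $X$ is bounded. In a collar let $z_\theta=i\zeta\,dz/d\zeta$ be the tangent vector to the curves $r=\mathrm{const}$. Fix a square root for $0<\theta<2\pi$ and put
\[
\hat u^+=\sqrt{z_\theta}\;u^+,\qquad \hat u^-=\overline{\sqrt{z_\theta}}\;u^- .
\]
Then $F(u,v)=\bra{\hat u^+,\hat v^-}$, and on a smooth boundary \eqref{eq:bc} reads $\hat u^+=B\hat u^-$. On any boundary, we say that $u$ \emph{satisfies \eqref{eq:bc} on a measurable set $Y\subset C_j$} if $\hat u(re^{i\theta})$ converges in measure on $Y$ as $r\to1$ and the limit obeys this equation.

\begin{thm}\label{thm:B}
\textup{(a)} Let $A$ be a local Fredholm realization, and let $B$ be a measurable invertible Hermitian matrix on $Y\subset C_j$. Suppose that $N$ elements of $\dom A$ satisfy \eqref{eq:bc} on $Y$, with boundary values that are linearly independent almost everywhere. Then $B$ has exactly $b_j(A)$ negative eigenvalues almost everywhere on $Y$.

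\textup{(b)} In each collar choose a matrix $J$ as in \eqref{eq:frame} and an invertible holomorphic $N\times N$ matrix $\Phi$ such that $\Phi$ and $\Phi\inv$ are in $L^4$ with respect to the area of $X$. There is a unique local realization with compact resolvent which has the boundary frames
\begin{equation}\label{eq:Phi}
\hat e^+=\zeta^{1/2}\Phi,\qquad \hat e^-=\bar\zeta^{-1/2}(\Phi^*)\inv J .
\end{equation}
If $\Phi^{\pm1}$ have radial limits almost everywhere, then all elements of its domain satisfy \eqref{eq:bc} with $B=\Phi J\Phi^*$.
\end{thm}

In (a) the constancy of the signature is a conclusion. For instance, suppose that $N=1$ and a piecewise smooth $B$ takes both signs on one curve of a smooth boundary. Then no self-adjoint extension of problem \eqref{eq:bc} is both gauge invariant and Fredholm.

Part (b) gives formula \eqref{eq:main} in the following cases and for their direct sums.
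\begin{enumerate}
\item The boundary is arbitrary, $B$ is measurable and definite on each $C_j$, and $B^{\pm1}$ are bounded. Take for $\Phi$ the outer factor of $|B|$ \cite{WM}; then $\Phi^{\pm1}$ are bounded. This includes the infinite mass conditions $B=\pm1$ on fractal domains.
\item The boundary is arbitrary, and $B$ is invertible and smooth in $\theta$, of any signature. Theorem \ref{thm:frame}, applied to the elliptic problem with this $B$ on the unit disk, provides $\Phi$ with $\Phi^{\pm1}$ bounded near the circle.
\item The boundary consists of rectifiable Jordan curves, $N=1$, $B$ has constant sign on each curve, and $B^{\pm1}\in L^1(ds)$. Take $\Phi$ outer with $|\Phi|^2=|B|$. The functions $\Phi^{\pm2}dz/d\zeta$ are of Smirnov class with integrable boundary values. So they lie in the Hardy class of exponent one, and are therefore square integrable over the collar \cite{Du}. This is the required $L^4$ condition. An example is $B=|s|^\alpha$ near $s=0$, with $0<|\alpha|<1$, which is not elliptic.
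\item The boundary is smooth, $N=1$, and $\Phi=\exp\bigl(\frac1{10}\sum_k\zeta^{2^k}\bigr)$. Here $|\Phi^{\pm1}|\leqslant C(1-r)^{-1/6}$, while the lacunary series $\log\Phi$ has no finite radial limits.
\end{enumerate}

\section{General case: varying boundary conditions}

Let $D_t=D+Q_t$, where $Q_t$ is a path of \emph{off-diagonal} potentials, smooth on $X$, with all derivatives in $x$ continuous in $(t,x)$. A family of frames is called continuous if it is defined on a common collar and is continuous in $t$ in $C^\infty_{\rm loc}$.

\begin{thm}\label{thm:gen}
Let $A_t$ be a graph continuous path of local Fredholm realizations of $D_t$. Suppose that $A_1=\mu A_0\mu\inv$ for a smooth $\mu\colon X\to U(N)$ acting on both $u^+$ and $u^-$. Then at each $C_j$ there is a continuous family $e_t$ of boundary frames of $A_t$. For any such family write $\mu e_0=e_1\cdot h_j$. The upper left $b_j\times b_j$ block of $h_j$ is invertible on the unit circle. If $\nu_j$ is the degree of its determinant, then
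\[
\spf(A_t)=\sum_{j=1}^m\nu_j .
\]
\end{thm}

Only the Fredholm property is assumed here. When the resolvents are compact, an arbitrary path of potentials reduces to the off-diagonal path $t(\mu D\mu\inv-D)$ by a linear homotopy.

\section{The case of infinitely many holes}

\begin{thm}\label{thm:inf}
Let $N=1$ and $K>0$. There is a domain $X$, obtained from the annulus $\{e\inv<|z|<1\}$ by removing disjoint closed disks which accumulate only at the unit circle, and a smooth nowhere vanishing real function $B$ on $\p X\cap\{|z|<1\}$, with the following properties.
\begin{enumerate}
\item The operator $\Dir$ is essentially self-adjoint on the $H^1$ spinors which satisfy \eqref{eq:bc} and vanish near the unit circle. Its closure $A$ has compact resolvent.
\item For $\mu=z/|z|$ we have $\bigl|\spf\bigl(A+t(\mu\Dir\mu\inv-\Dir)\bigr)\bigr|\geqslant K$.
\end{enumerate}
\end{thm}

This $A$ is gauge invariant, because its core is. The degree of $\mu$ is zero around every removed disk, and is $1$ and $-1$ on the two circles of the annulus. So for $K>1$ no choice of $b_j\in\{0,1\}$ makes \eqref{eq:main} true.

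\part{Proofs of the theorems}

\section{Two lemmas on multipliers}

Let $\M=\{u\in L^2\colon Du\in L^2\}$, with the graph norm. Its elements lie in $H^1_{\rm loc}$. Direct differentiation gives
\begin{equation}\label{eq:green}
d\omega(u,v)=\bigl(\bra{u^+,D^-v^-}-\bra{D^+u^+,v^-}\bigr)\,\vol .
\end{equation}
Since $\omega$ has type $(1,0)$, we have $d(\zeta^k\omega)=\zeta^kd\omega$. By Stokes' theorem the limit
\begin{equation}\label{eq:moments}
\lim_{r\to1}\int\zeta^kF(u,v)\,d\theta=\int_Xd\bigl(\chi_j\zeta^k\omega(u,v)\bigr)
\end{equation}
exists and is a bounded sesquilinear form on $\M$. Also
\[
[u,v]:=(u,Dv)-(Du,v)=\sum_j\lim_{r\to1}\int\Bigl(F(u,v)-\overline{F(v,u)}\Bigr)d\theta .
\]
The domains of realizations are exactly the subspaces of $\M$ that equal their own annihilator for $[\cdot,\cdot]$.

We use two more standard facts. Holomorphic functions commute with $D^+$, and antiholomorphic ones with $D^-$. A solution of $D^\pm u^\pm=0$ on a connected set that vanishes on a nonempty open subset is zero \cite{BW}.

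For a scalar function $h$ holomorphic near the unit circle, put $T_hu=(h(\zeta)u^+,\,h(1/\bar\zeta)u^-)$.

\begin{lem}\label{lem:T}
If $A$ is local, $u\in\dom A$, and $\chi_j$ is supported sufficiently close to $C_j$, then $\chi_jT_hu\in\dom A$.
\end{lem}

\begin{proof}
Clearly $\chi_jT_hu\in\M$. For $h=\zeta^k$ and $v\in\dom A$,
\[
[\chi_jT_hu,v]=\lim_{r\to1}\Bigl(r^k\!\int e^{ik\theta}F(u,v)\,d\theta-r^{-k}\!\int e^{ik\theta}\,\overline{F(v,u)}\,d\theta\Bigr).
\]
Both integrals have finite limits by \eqref{eq:moments}, and these limits agree by \eqref{eq:local}. Hence $\chi_jT_hu\in\dom A^*=\dom A$. For general $h$, the partial sums of the Laurent series give approximations in the graph norm.
\end{proof}

\begin{lem}\label{lem:mult}
Let $A$ be local and Fredholm.
\begin{enumerate}
\item[\textup{(a)}] The space $\mathcal C$ of all $u\in\dom A$ for which $Au$ has compact support is a core.
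\item[\textup{(b)}] If $u,v$ are edge solutions on $r_0<r<1$, then $F(u,v)$ extends holomorphically to $r_0<r<1/r_0$, and $F(u,v)(\zeta)=\overline{F(v,u)(1/\bar\zeta)}$.
\item[\textup{(c)}] Let $\lambda_\pm$ be smooth bounded functions on $X$ with $Z\lambda_+$ and $\bar Z\lambda_-$ bounded. Suppose that $\lambda_+-\lambda_-\to0$ uniformly at each $C_j$. Then $\Lambda=\diag(\lambda_+,\lambda_-)$ maps $\dom A$ into itself.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The range of $A$ is closed and of finite codimension. So its intersection with the dense space of compactly supported spinors is dense in it. Moreover $\Ker A\subset\mathcal C$.

(b) By \eqref{eq:green}, $F(u,v)$ is holomorphic in the collar. By \eqref{eq:local}, its $k$-th Laurent coefficient is the conjugate of the $(-k)$-th coefficient of $F(v,u)$. Both assertions follow.

(c) The operator $\Lambda$ is bounded on $\M$. For $u,v\in\mathcal C$,
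\[
[\Lambda u,v]=\sum_j\lim_{r\to1}\int\Bigl(\lambda_+F(u,v)-\lambda_-\overline{F(v,u)}\Bigr)d\theta=0,
\]
because by (b) the functions $F(u,v)$ and $\overline{F(v,u)}$ converge uniformly to the same limit. By (a), $[\Lambda u,v]=0$ for all $u,v\in\dom A$.
\end{proof}

\section{Existence of boundary frames}\label{sec:frames}

We prove Theorem \ref{thm:frame} by closing the collar to a disk and taking a Green function with its pole at the centre.

\step{1} Fix $j$. Multiplying $u^-$ by a unimodular function in the collar leaves $\omega$ unchanged, provided $Z$ is transformed accordingly. So we may assume that $Z=w\,\p/\p\bar\zeta$ there, with $w>0$. Using a cutoff, extend $w$, $q$ and $\vol$ from a smaller collar to the unit disk. Do this so that the resulting operator $D'$ is $\Dir$, with the Euclidean area, on $\{|\zeta|<r_0\}$. Primes will refer to the disk.

Let $\chi=\chi_j$ be supported in the smaller collar, and define $A'$ by
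\[
\dom A'=\{u\in\M'\colon\chi u\in\dom A\}.
\]
Since $[u,v]'=[\chi u,\chi v]$, the operator $A'$ is symmetric. Suppose that $v\in\M'$ annihilates $\dom A'$. For $u\in\dom A$, Lemma \ref{lem:T} gives $\chi u\in\dom A'$, so $[u,\chi v]=[\chi u,v]'=0$. Hence $\chi v\in\dom A$, and $A'$ is self-adjoint. It is local and has the same edge solutions as $A$ at $C_j$.

It is also Fredholm. Otherwise there are unit vectors $u_n\rightharpoonup0$ with $A'u_n\to0$. By interior ellipticity and Rellich's theorem, $u_n\to0$ in $L^2_{\rm loc}$. Then $\chi u_n$ is a singular sequence for $A$, which is impossible.

\step{2} Consider smooth off-diagonal Hermitian potentials $a$ supported in the ring $\{r_0/2<|\zeta|<r_0\}$. Choose one for which $\dim\Ker(A'+a)$ is minimal. We claim that $A'+a$ is invertible.

Let $u\ne0$ be in the kernel. If $u^-\equiv0$, then by Lemma \ref{lem:T} all $\zeta^ku$ with $k\geqslant0$ are in the kernel, contradicting the Fredholm property. If $u^+\equiv0$, the same holds for $\bar\zeta^ku$. So by unique continuation both $u^+$ and $u^-$ are nonzero at some point of the ring. Let $\psi\geqslant0$ be a bump function at this point, and let $a'$ have lower left block $\psi\,u^-(u^+)^*$. Then $(a'u,u)>0$. By first order perturbation theory, $A'+a+sa'$ has a smaller kernel for small $s\ne0$. This contradicts the choice of $a$.

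\step{3} Let $\eta$ be a cutoff supported in $\{|\zeta|<r_0/2\}$ and equal to $1$ near $0$. For $c\in\CC^N$ put $s_c=(\eta c/\zeta,0)$. Away from $0$, the spinor $\Dir s_c$ coincides with a smooth compactly supported spinor $f_c$ that vanishes near $0$. Define
\[
g_c=s_c-(A'+a)\inv f_c .
\]
Then $(D'+a)g_c=0$ on the punctured disk, and $g_c$ is an edge solution. Near $0$, the function $g_c^+-c/\zeta$ is holomorphic and $g_c^-$ is antiholomorphic.

Therefore $F(g_c,g_{c'})$, which equals $i\zeta\bra{g_c^+,g_{c'}^-}$ near $0$, is holomorphic in the whole disk. Its negative Laurent coefficients vanish for all $c,c'$. By Lemma \ref{lem:mult}(b), so do the positive ones. Thus
\[
F(g_c,g_{c'})\equiv i\bra{c,g_{c'}^-(0)}=\bra{Gc,c'}
\]
for a constant Hermitian matrix $G$.

Suppose that $Gc'=0$. Then $g_{c'}^-(0)=0$, so $(\zeta g_{c'}^+,\ \bar\zeta\inv g_{c'}^-)$ is smooth at $0$. This spinor solves the equation on the whole disk, and it lies in $\dom A'$ by Lemma \ref{lem:T}. By Step 2 it is zero. Its first component at $0$ is $c'$, so $c'=0$. Hence $G$ is invertible, and a basis in which $G$ becomes $J$ gives a boundary frame $e$.

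\step{4} By Lemma \ref{lem:T}, every $e\cdot h$ is an edge solution. Conversely, \eqref{eq:frame} shows that $e^+$ and $e^-$ are invertible at every point. So any spinor in the collar can be written as
\begin{equation}\label{eq:f}
u=(e^+f^+,\ e^-f^-),\qquad F(u,ec)=\bra{Jf^+,c},\quad F(ec,u)=\bra{Jc,f^-}.
\end{equation}
If $u$ is an edge solution, Lemma \ref{lem:mult}(b) says that $f^+$ extends to a holomorphic function $h$ on the doubled collar, and that $f^-(\zeta)=h(1/\bar\zeta)$. Theorem \ref{thm:frame} is proved.

\step{5} We now construct the continuous frames of Theorem \ref{thm:gen}. The spaces $\M$ and $\M'$ do not depend on $t$, and the orthogonal projections $P_t$ of $\M$ onto $\dom A_t$ are norm continuous. The map $u\mapsto u+\chi(P_s-P_t)\chi u$ sends $\dom A_t'$ into $\dom A_s'$. Indeed, multiplying the image by $\chi$ gives
\[
\chi(1-\chi^2)u+\chi^2P_s\chi u\in\dom A_s .
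\]
This map is close to the identity when $s$ is close to $t$. Hence $A'_t$ is graph continuous.

So a potential $a$ chosen for one value of $t$ also serves for nearby values. For these, $g_c-s_c$ is continuous in $t$ in $L^2$, and hence in $C^\infty_{\rm loc}$ by elliptic estimates. Then $G$ is continuous, and locally in $t$ the basis reducing it to $J$ can be chosen continuously.

This gives continuous frames on the intervals of a finite partition of $[0,1]$. At a common endpoint $t_1$ of two intervals we have $e_{t_1}=e'_{t_1}\cdot h$, where $h(1/\bar\zeta)^*Jh(\zeta)=J$ by \eqref{eq:frame}. Replacing $e_t'$ by the frames $e_t'\cdot h$ joins the two families.

\section{The smooth model}\label{sec:model}

Suppose that in each collar we are given a matrix $e$ of solutions of $Du=0$ satisfying \eqref{eq:frame}. Let $\widehat X$ be the compact surface obtained by adding the circles $C_j$ to $X$. Extend the trivial bundle $\CC^N\oplus\CC^N$ to a bundle $E=E^+\oplus E^-$ over $\widehat X$, by taking the functions $f^\pm$ of \eqref{eq:f} as coordinates up to $C_j$.

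Since $De=0$ and $d\phi\wedge\iota_Z\vol=(Z\phi)\vol$ for every function $\phi$, we obtain
\begin{equation}\label{eq:model}
\begin{gathered}
F(u,v)=\bra{Jf_u^+,f_v^-},\\
\bra{D^+u^+,v^-}\vol=-\bra{J\,df_u^+,f_v^-}\wedge\frac{d\zeta}{i\zeta},\qquad
\bra{u^+,D^-v^-}\vol=\bra{Jf_u^+,df_v^-}\wedge\frac{d\zeta}{i\zeta}.
\end{gathered}
\end{equation}
The right-hand sides have coefficients that are smooth up to the boundary.

Choose Hermitian metrics on $E^\pm$ and an area form which are smooth on $\widehat X$ and agree with the original ones outside the collars. Mark them by a tilde. Define a positive block diagonal endomorphism $W$ over $X$ by
\[
\bra{u,v}\,\vol=\bra{Wu,v}^\sim\,\widetilde\vol .
\]
By \eqref{eq:model}, the operator $\tilde D=WD$ is smooth and elliptic on $\widehat X$. It is formally self-adjoint for the new metric and is of the type considered in (P).

Impose the boundary condition $L=\{f^+=f^-\}$. On $L$ the boundary form $\omega=\bra{Jf_u,f_v}\,d\theta$ is Hermitian and nondegenerate. So $L$ is of the type considered in (P), with a matrix $B$ congruent to $J$. We denote the resulting self-adjoint operator by $\tilde A$.

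An edge solution of $\tilde A$ consists of a holomorphic $f^+$ and an antiholomorphic $f^-$, of class $H^1$ and equal on the circle. Then $f^+(\zeta)$ and $f^-(1/\bar\zeta)$ glue to a holomorphic function. Thus \emph{the edge solutions of $\tilde A$ are exactly the spinors $e\cdot h$}.

\section{Independence of the metric near the boundary}\label{sec:S}

The operators $A$ and $\tilde A$ act in different Hilbert spaces, and the ratio $W$ of the metrics may be unbounded in both directions. We compare them through an operator which lives in the interior.

Fix a nonzero $\rho\in C_c^\infty(X)$ with $0\leqslant\rho\leqslant1$, supported outside the collars. For a Fredholm realization $A$, the operator $A+i\rho^2$ is Fredholm of index zero, since $\rho^2$ is relatively compact. If $(A+i\rho^2)u=0$, then $\rho u=0$ and $Du=0$, so $u=0$. Hence we may define
\[
S_\rho(A)=1-2i\rho\,(A+i\rho^2)\inv\rho .
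\]

\begin{lem}\label{lem:S}
For a graph continuous path of Fredholm realizations whose ends are conjugate by a unitary bundle automorphism, $\spf(A_t)=\wind S_\rho(A_t)$. The same holds for a path of smooth models.
\end{lem}

\begin{proof}
Let $\rho_s=(1-s)\rho+s$. The inverse $R=(A_t+i\rho_s^2)\inv$ exists for $s=0$ as shown above, and for $s>0$ because $\rho_s\geqslant s$. It is norm continuous in $(s,t)$, since
\[
R=(A_t+i)\inv\bigl(1+i(\rho_s^2-1)(A_t+i)\inv\bigr)\inv .
\]
The identities $R-R^*=-2iR^*\rho_s^2R=-2iR\rho_s^2R^*$ show that $S=1-2i\rho_sR\rho_s$ is unitary. The operator $1-i\rho_s^2R=A_tR$ is Fredholm. Hence so is $1+S=2(1-i\rho_sR\rho_s)$, because $1-xy$ and $1-yx$ are simultaneously invertible modulo compact operators.

The scalar function $\rho_s$ commutes with bundle automorphisms, so the ends remain conjugate for all $s$. At $s=1$ we obtain the definition of the spectral flow.
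\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Form the models $(E_t,\tilde A_t)$ from the frames $e_t$, using a fixed area form and metrics continuous in $t$. The matrix $\mu e_0$ is a frame for $A_1$. So $\mu e_0=e_1\cdot h_j$, with $h_j^*Jh_j=J$ on the circle. In the coordinates $f^\pm$, the map $\mu$ acts by $h_j(\zeta)$ and $h_j(1/\bar\zeta)$. It is therefore a smooth isomorphism $E_0\to E_1$ over $\widehat X$ which preserves $L$.

We can make this isomorphism isometric. To do so, append a segment on which $A_t$ is constant and the metric on $E_1$ changes linearly to the image of the metric on $E_0$. The transition functions of $E_t$ are continuous in $t$ in $C^\infty$. So all $E_t$ can be identified isometrically with $E_0$, continuously in $t$. Then (P) applies to $\tilde A_t$.

Since $W=1$ on the support of $\rho$, the equations $(D_t+i\rho^2)u=\rho f$ and $(\tilde D_t+i\rho^2)u=\rho f$ have the same solutions. A solution lies in $\dom A_t$, or in $\dom\tilde A_t$, exactly when it is an edge solution of that operator at every circle. By Theorem \ref{thm:frame} and Section \ref{sec:model}, these two conditions coincide. Hence $S_\rho(A_t)$ and $S_\rho(\tilde A_t)$ agree on the spinors supported in $\operatorname{supp}\rho$. Both are the identity on the orthogonal complement. Lemma \ref{lem:S} and (P) now give
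\[
\spf(A_t)=\spf(\tilde A_t)=c_1(\mathcal F)[\p\widehat X\times S^1].
\]

Over $C_j$, identify $L$ with $\CC^N$ by the coordinate $f$. The fibres of $\mathcal F$ then become maximal $J$-negative subspaces, that is, graphs of strict contractions $\CC^{b_j}\to\CC^{N-b_j}$. The ends $t=0,1$ are glued by $h_j$, which preserves this class of subspaces. Projection to $\CC^{b_j}$ is an isomorphism on each of them, so it trivializes $\mathcal F$ over $C_j\times[0,1]$. Scaling the contraction at $t=0$ down to zero deforms the clutching function, through invertible matrices, to the upper left block of $h_j$.

Therefore $\spf(A_t)=\epsilon\sum\nu_j$, where $\epsilon$ is a universal sign fixed by the orientation conventions. The next section shows, without using the value of $\epsilon$, that $\nu_j=b_j\mu_j$ for a scalar $\mu$ and a fixed boundary condition. The annulus computed in \cite[Theorem 4]{P1} has $\spf=\sum b_j\mu_j=1$. Hence $\epsilon=1$.
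\end{proof}

\section{Scalar gauge transformations}\label{sec:mu}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $|\bar Z\mu|=|Z\mu|$. So Lemma \ref{lem:mult}(c) applies to $\mu$ and $\mu\inv$, and $\mu\dom A=\dom A$. The resolvent is compact, so a linear homotopy reduces the problem to $Q_t=t(\mu D\mu\inv-D)$. Locally we then have $D_t=\mu^tD\mu^{-t}$.

In the $j$-th collar write $\mu=e^{i\phi+i\mu_j\theta}$, with $\phi$ real and single-valued. Put
\[
\lambda_+=e^{it\phi}r^{-t\mu_j},\qquad\lambda_-=e^{it\phi}r^{t\mu_j}.
\]
Locally, $\lambda_+$ is $\mu^t$ times the holomorphic function $\zeta^{-t\mu_j}$, and $\lambda_-$ is $\mu^t$ times the antiholomorphic function $\bar\zeta^{\,t\mu_j}$. In particular $\chi_j\lambda_\pm$ satisfy the hypotheses of Lemma \ref{lem:mult}(c).

Let $e$ be a frame for $A$. It follows that the columns of $e_t=(\lambda_+e^+,\lambda_-e^-)$ are edge solutions for $A+Q_t$. They form a frame, since $\lambda_+\bar\lambda_-=1$. Finally, $\mu e_0=e_1\cdot\zeta^{\mu_j}I_N$. Thus $\nu_j=b_j\mu_j$, and Theorem \ref{thm:gen} finishes the proof.
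\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
When the boundary and the coefficients are smooth, $\zeta$ is smooth up to the boundary. A real smooth function $\phi$ with $|\phi|<1$ equals $\operatorname{Re}e^{i\arccos\phi}$. So every smooth function on $\overline X$ is a linear combination of smooth unimodular ones.

If $A$ is gauge invariant, it follows that $\chi_je^{ik\theta}$ preserves $\dom A$. The identity $[\chi_je^{ik\theta}u,v]=0$ is precisely \eqref{eq:local}. So $A$ is local, and Theorem \ref{thm:main} applies.
\end{proof}

Conversely, a local Fredholm realization is gauge invariant by Lemma \ref{lem:mult}(c).

\section{Boundary values}

In this section we prove Theorem \ref{thm:B}.

\step{1} Let $A$ be local and Fredholm, with frame $e$. We claim that for every $u\in\dom A$ the functions $f^\pm(re^{i\theta})$ of \eqref{eq:f} converge in measure to a common limit.

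Replace $u$ by $\chi_ju$. Let $f$ be equal to $f^+(\zeta)$ inside the circle and to $f^-(1/\bar\zeta)$ outside. The columns of $e$ are square integrable near $C_j$. So by \eqref{eq:f} and \eqref{eq:green}, the $L^1$ norm of $\p f/\p\bar\zeta$ off the circle is at most $C\|u\|_\M$.

For $u\in\mathcal C$, the function $f$ has compact support and is holomorphic across the circle. It is therefore the Cauchy transform of this derivative. Kolmogorov's weak type inequality gives
\[
\bigl|\{\theta\colon|f(re^{i\theta})|>\lambda\}\bigr|\leqslant C\|u\|_\M/\lambda,
\]
uniformly for $r$ near $1$. (The inequality applies because a Cauchy kernel with its pole on one side of a circle is, up to a factor bounded above and below, a holomorphic function with positive real part on the other side.) The claim is clear for $u\in\mathcal C$. This estimate and Lemma \ref{lem:mult}(a) extend it to $\dom A$.

\step{2} Let $u_1,\dots,u_N$ be as in (a). Pass to the limit in the identity $\bra{\hat u_k^+,\hat u_l^-}=\bra{Jf_k^+,f_l^-}$. We obtain $U^*BU=V^*JV$ almost everywhere on $Y$, where the columns of $U$ and $V$ are the limits of $\hat u_k^-$ and $f_k^\pm$. The matrices $U$ and $B$ are invertible, so $V$ is invertible too. Sylvester's law of inertia proves (a).

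\step{3} We turn to (b). The tangent of a Jordan curve turns once, so $\sqrt{z_\theta}$ changes sign around the collar, as does $\zeta^{1/2}$. Hence \eqref{eq:Phi} defines a single-valued matrix $e$. It satisfies $\Dir e=0$ and \eqref{eq:frame}. Form the smooth model. Near $C_j$,
\[
|W|\leqslant C\bigl(|\Phi|^2+|\Phi\inv|^2\bigr)\,|dz/d\zeta| ,
\]
so the hypothesis gives $W\in L^2(\widehat X)$.

The operator $\tilde R=(\tilde A+i\rho^2)\inv$ and its adjoint map $L^2(\widehat X)$ to $H^1(\widehat X)$. By duality, interpolation and the embedding $H^{1/2}\subset L^4$, it maps $L^{4/3}$ to $L^4$. H\"older's inequality shows that $W^{1/2}\tilde RW^{1/2}$ is bounded on $L^2(\widehat X)$. It is compact, as one sees by approximating $W^{1/2}$ in $L^4$ by bounded functions. Equivalently, $R=\tilde RW$ is compact on the original space $L^2(X)$, and $R^*=\tilde R^*W$.

The identities
\[
(\Dir+i\rho^2)R=1=(\Dir-i\rho^2)R^*,\qquad R-R^*=-2iR^*\rho^2R=-2iR\rho^2R^*
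\]
hold on compactly supported spinors, and hence everywhere. So $R$ and $R^*$ are injective and have the same dense range. Let $A$ be $\Dir$ on this range. Then
\[
(A+i\rho^2)^*=(R^*)\inv=A-i\rho^2 ,
\]
so $A$ is self-adjoint, with compact resolvent.

The spinors $Rf$ with $f$ compactly supported form a core. They are exactly the $H^1_{\rm loc}$ spinors of the form $e\cdot h$ near each circle. They satisfy \eqref{eq:local}, which extends to $\dom A$ by \eqref{eq:moments}. Thus $A$ is a local realization with frames $e$. Uniqueness follows from Theorem \ref{thm:frame} and Lemma \ref{lem:mult}(a).

For the last assertion, note that $\hat u^\pm=\hat e^\pm f^\pm$, and that $\hat e^+=\Phi J\Phi^*\hat e^-$ on the circle. Step 1 completes the proof.

\section{A potential with large spectral flow}

The remaining two sections prove Theorem \ref{thm:inf}. Let $N=1$, $\Omega=\{e\inv<|z|<1\}$, $\mu=z/|z|$ and $V_\mu=\mu\Dir\mu\inv-\Dir$.

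\begin{lem}\label{lem:landau}
For every $K$ there are a smooth Hermitian potential $Q$ on $\{e\inv\leqslant|z|<1\}$ and a realization $A_0$ of $\Dir+Q$, with $B=1$ on the inner circle, having the following properties. The resolvent of $A_0$ is compact, the elements of $\dom A_0$ vanishing near the unit circle form a core, and $|\spf(A_0+tV_\mu)|\geqslant K$.
\end{lem}

\begin{proof}
\textbf{1.} Put $z=e^{-y+i\theta}$ and $u=(z^{-1/2}v^+,\bar z^{-1/2}v^-)$. Then $\Dir$ becomes $e^y(i\sigma_1\p_y-i\sigma_2\p_\theta)$ in $L^2(e^{-y}dy\,d\theta)$, and the boundary condition becomes $v^+=iv^-$ at $y=1$. In this frame take
\[
Q=-e^y(\beta\sigma_2+c)/y,\qquad\beta\geqslant2,\quad|c|\leqslant\beta/2 .
\]
On the Fourier mode $e^{ik\theta}$, $k\in\Z+\frac12$, the operator $\Dir+Q$ is unitarily equivalent to $e^{y/2}P_{k,c}\,e^{y/2}$ in $L^2(0,1)$, where
\[
P_{k,c}=H_k-c/y,\qquad H_k=i\sigma_1\p_y+(k-\beta/y)\sigma_2 .
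\]
We consider these for all real $k$, on the domain $\mathcal V=\{v\in H^1\colon v(0)=0,\ v^+(1)=iv^-(1)\}$. Since $|v^+(1)|=|v^-(1)|$, integration by parts gives
\begin{equation}\label{eq:est}
\|H_kv\|^2\geqslant\|v'\|^2+\|(k-\beta/y)v\|^2-\beta\|v/y\|^2 .
\end{equation}
Together with Hardy's inequality, this shows that the graph norm of $H_0$ is equivalent to the $H^1$ norm. The solution $(0,y^{-\beta})$ of $H_0v=0$ is not square integrable, so $y=0$ is a limit point end. Hence $H_0$ is self-adjoint on $\mathcal V$, with compact resolvent.

For $k\leqslant0$, \eqref{eq:est} gives
\[
\|cv/y\|\leqslant2^{-1/2}\|H_kv\|,\qquad\|H_kv\|\geqslant|k|\,\|v\| .
\]
By the Kato--Rellich theorem all $P_{k,c}$ are self-adjoint on $\mathcal V$. They are graph continuous in $(k,c)$, and $\|P_{k,c}\inv\|\leqslant4/|k|$ for $k<0$.

\step{2} For $k>0$, the substitution $s=ky$ turns $P_{k,c}/k$ into
\[
P_c=i\sigma_1\p_s+(1-\beta/s)\sigma_2-c/s
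\]
on $(0,k)$. On the whole half-line, $P_c$ is self-adjoint on $H_0^1$ by the same argument. Its essential spectrum misses $(-1,1)$. Its kernels for different $c$ are orthogonal in $L^2(ds/s)$. So it is invertible for all but countably many $c$.

Fix such a $c$. The inverse gives a lower bound $\|P_cv\|\geqslant\gamma\|v\|$ for $v$ supported in $[0,2k/3]$. For $v$ supported in $[k/3,k]$ and $k$ large, \eqref{eq:est} gives $\|P_cv\|\geqslant\frac12\|v\|$. A partition of unity with derivatives $O(1/k)$ combines the two bounds. Hence $\|P_{k,c}\inv\|=O(1/k)$ as $k\to+\infty$.

The direct sum $A^c$ of the modes therefore has compact resolvent. Finite sums of modes vanishing near $y=0$ form a core. Adding $tV_\mu$ replaces $k$ by $k-t$. So $\spf(A^c+tV_\mu)=-n(c)$, where $n(c)$ is the spectral flow of $k\mapsto e^{y/2}P_{k,c}\,e^{y/2}$ over a large interval $[-k_0,k_0]$.

\step{3} Choose $c\in(\beta/5,\beta/2)$ such that Step 2 applies to both $c$ and $-c$, and take $k_0>2\beta$. Apply homotopy invariance to the rectangle $[-k_0,k_0]\times[-c,c]$. On the side $k=-k_0$ the operators are invertible. On the side $k=k_0$ they are strictly decreasing in the second parameter. Hence
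\[
|n(c)-n(-c)|=\sum_{|c'|<c}\dim\Ker P_{k_0,c'} .
\]
With $y=e^\tau$, the equation $P_{k_0,c'}v=0$ becomes $Tv=c'v$, where
\[
T=i\sigma_1\p_\tau+(k_0e^\tau-\beta)\sigma_2\quad\text{in }L^2(-\infty,0),\qquad v^+(0)=iv^-(0).
\]
The operator $T$ is self-adjoint, and its essential spectrum misses $(-\beta,\beta)$. An eigenfunction with $|c'|\leqslant\beta/5$ behaves like $y^{\sqrt{\beta^2-c'^2}}$ at $y=0$, so it belongs to $\mathcal V$.

We have $|k_0e^\tau-\beta|\leqslant\beta/10$ on an interval of length $\ell=\log(11/9)$. The sine functions on this interval with frequency at most $\beta/10$ span a space of spinors of dimension $2\lfloor\beta\ell/10\pi\rfloor$. On this space $\|Tv\|\leqslant\frac\beta5\|v\|$. So $T$ has at least this many eigenvalues in $[-\beta/5,\beta/5]$. For large $\beta$, one of $|n(c)|$ and $|n(-c)|$ is at least $K$.
\end{proof}

\section{Replacing the potential by holes}

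Below, spinors and resolvents on a perforated domain are extended by zero to the holes.

\begin{lem}\label{lem:holes}
Let $A$ be a realization of $\Dir+Q$ with compact resolvent on an open set, where $Q$ is locally bounded. Let $V$ be a bounded Hermitian potential vanishing outside a bounded open subset $G$, and let $\delta>0$. One can remove finitely many disjoint closed disks from $G$, and impose smooth elliptic conditions \eqref{eq:bc} on their boundaries, so that the resulting realization $A'$ of $\Dir+Q-V$ satisfies $\|(A'+i)\inv-(A+i)\inv\|<\delta$.
\end{lem}

Here $\dom A'$ is unchanged away from the disks. A partition of unity shows that $A'$ is self-adjoint, with compact resolvent.

\begin{proof}
\textbf{1.} For real $\kappa\ne0$ and complex $\alpha$ with $|\alpha|<1$, put $\Phi=1+\alpha/z$ and
\[
U(z)=\matr{\Phi&0\\0&1/\bar\Phi}\matr{1&i\kappa/z\\-i/(\kappa\bar z)&1},\qquad
M=2\pi\matr{1/\kappa&-i\bar\alpha\\ i\alpha&-\kappa}.
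\]
On $\{|z|\geqslant1\}$ we have $\Dir U=0$ and $U-1=O(1/|z|)$. The columns of $U$ satisfy \eqref{eq:bc} on the unit circle, with $n=-z$ and $B=\kappa|\Phi|^2$.

The set of matrices $M$ is symmetric about $0$ and spans the Hermitian matrices. So $V$ is a weak-$*$ limit of uniformly bounded finite sums $V_n=\sum\lambda_lM_l1_{\Pi_l}$, where $\lambda_l>0$ and the $\Pi_l$ are disjoint closed squares in $G$. Since $A$ has compact resolvent, $A-V+V_n\to A$ in the norm resolvent sense. Treating the squares one after another, we may assume that $V=\lambda M1_\Pi$.

Divide $\Pi$ into cells of side $d$ with centres $z_l$. Remove the disks of radius $\varepsilon=\lambda d^2$ about the $z_l$, and put the rescaled function $B$ on their boundaries. Call the resulting operator $A_d$. It suffices to prove the following: if $d\to0$ and $f_d\rightharpoonup f$, then $u_d=(A_d+i)\inv f_d$ converges in norm to $(A+i)\inv f$.

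\step{2} We show that $(u_d)$ is precompact in $L^2$. Let $\phi$ be an interior cutoff equal to $1$ near $\Pi$. The spinors $(1-\phi)u_d$ are bounded in $\dom A$, so they are precompact.

For $w=\phi u_d$, formula \eqref{eq:green} bounds $\int B|w^-|^2ds$ over the new circles. There $B$ has constant sign, and $B^{\pm1}$ are bounded uniformly in $d$. So $\int|w|^2ds$ is bounded. The total length of the circles is bounded as well. Hence the distributions $\p_{\bar z}w^+$ and $\p_{\bar z}\bigl((w^+)^2\bigr)$ on the plane are measures of bounded mass, supported in a fixed compact set.

Convolution with $1/(\pi z)$ is compact from such measures to $L^{3/2}_{\rm loc}$. So $w^+$ is precompact in $L^{3/2}$ and bounded in $L^3$, and therefore precompact in $L^2$. The same argument applies to $w^-$.

\step{3} The elements $v\in\dom A$ that are smooth near $\Pi$ form a core. Let $\eta$ be a cutoff supported inside the unit cell and equal to $1$ near its centre. Put
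\[
\eta_l=\eta\Bigl(\frac{z-z_l}d\Bigr),\qquad U_l=U\Bigl(\frac{z-z_l}\varepsilon\Bigr),\qquad v_d=v+\sum_l\eta_l(U_l-1)v .
\]
For small $d$ we have $v_d\in\dom A_d$. The squared $L^2$ norm of $\sum\eta_l(U_l-1)$ is $O(d^2|\log d|)$. So $v_d\to v$, and in $L^2$
\[
\Dir v_d=\Dir v+\sum_l[\Dir,\eta_l](U_l-1)\,v+o(1).
\]
The matrix $\sum[\Dir,\eta_l](U_l-1)$ is periodic on $\Pi$ and is $O(\varepsilon/d^2)=O(1)$. The integral $\int z^{-p}\p_{\bar z}\eta\,dx^1dx^2$ equals $-\pi$ for $p=1$ and vanishes for $p>1$. Expanding $U$ at infinity, we find that the integral of this matrix over one cell is $\varepsilon M$. Its mean is thus $\lambda M$, and $A_dv_d\rightharpoonup Av$.

Let $u$ be a limit point of $(u_d)$. Passing to the limit in $(f_d,v_d)=(u_d,(A_d-i)v_d)$ gives $(f,v)=(u,(A-i)v)$. Hence $u=(A+i)\inv f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Start with $A_0$ from Lemma \ref{lem:landau}. For $n\geqslant1$, obtain $A_n$ from $A_{n-1}$ by Lemma \ref{lem:holes}, with $G=\{2^{-n}<y<2^{1-n}\}$, $V=Q1_G$ and an error $\delta_n$. If $\sum\delta_n<\infty$, the resolvents $R_n=(A_n+i)\inv$ converge in norm to a compact operator $R$. Let $X$ be the complement in $\Omega$ of all the disks. Let $A^\circ$ be the symmetric operator described in the theorem.

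We choose the errors inductively so that $A^\circ\pm i$ have dense range. Fix a dense sequence in $L^2(\Omega)$. Like $A_0$, the operator $A_n$ has a core of elements vanishing near the unit circle. Pick finitely many such elements $u$ for which the vectors $f=(A_n\pm i)u$ approximate, within $1/n$ outside the holes, the first $n$ terms of the sequence. Let $\psi_n$ be a cutoff equal to $1$ near their supports and to $0$ near the unit circle.

For large $l$ put $u'=(A_l\pm i)\inv f$. Then $\psi_nu'\in\dom A^\circ$, and on $X$
\[
(A^\circ\pm i)\psi_nu'=f+[\Dir,\psi_n](u'-u).
\]
The last term has norm at most $1/n$ if $\sum_{l>n}\delta_l$ is small enough. We impose this for every $n$. Then $A^\circ$ is essentially self-adjoint; let $A$ be its closure.

Each $u\in\dom A^\circ$ satisfies $R_n(\Dir+i)u=u$ for large $n$. Hence $(A+i)\inv=R$, and this operator is compact.

Finally, the resolvents of $A+tV_\mu$ and $A_0+tV_\mu$ are $R(1+tV_\mu R)\inv$ and $R_0(1+tV_\mu R_0)\inv$. They are uniformly close when $\sum\delta_n$ is small. The corresponding unitary paths of Section \ref{sec:sf} are then uniformly close, consist of compact perturbations of $1$, and have ends conjugate by $\mu$. The unitary part of their linear interpolation is a homotopy through such paths. So the two spectral flows are equal.
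\end{proof}

\end{document}
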